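\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Cin}{\mathbf C}
\newcommand{\Bx}{\mathfrak B}
\renewcommand{\d}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\z}{\zeta}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[The Cauchy-Leray integral]{The Cauchy-Leray integral:\\ the $L^p$-$L^q$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the $L^p\to L^q$ norm of the Cauchy-Leray integral is comparable to an explicit curvature integral, for every convex $C^2$ domain in $\C^n$ satisfying a doubling condition. This includes all bounded real-analytic convex domains.

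We deduce the exact loss of integrability for both counter-examples of Lanzani and Stein. Further examples show that the loss can be total, and that the doubling condition cannot be removed.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how much integrability the Cauchy-Leray integral loses on convex domains for which the $L^p$ theory breaks down.

Lanzani and Stein \cite{LS1} proved $L^p$-boundedness, $1<p<\infty$, for strongly $\C$-linearly convex domains of class $C^{1,1}$. In \cite{LS2} they showed that it fails, for every $p$, on the following two domains in $\C^2$, where $z_j=x_j+iy_j$:
\begin{gather}
|z_2|^2+x_1^2+y_1^4<1,\label{E:one}\\
|z_2|^2+|x_1|^m+y_1^2<1,\qquad 1<m<2.\label{E:two}
\end{gather}
We ask which estimates from $L^p$ to $L^q$ survive.

Let $L$ be the determinant of the Levi form, let $K$ be the real determinant of the second fundamental form restricted to the complex tangent space, and set
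\begin{equation}\label{E:exp}
N=\frac{L}{\sqrt K},\qquad \frac1r=\frac1q-\frac1p,\qquad
\gamma=\max\Big\{\frac12,\ \frac1p,\ 1-\frac1q\Big\}.
\end{equation}
With $\la$ the Leray-Levi measure, our main result (Theorem \ref{T:main}) reads:
\medskip

{\em Let $D\subset\C^n$, $n\ge2$, be a bounded convex $C^2$ domain satisfying the doubling condition \eqref{E:D}. Let $1\le q\le p\le\infty$, with $p>1$ and $q<\infty$. The Cauchy-Leray integral is bounded from $L^p(\la)$ to $L^q(\la)$ if and only if $N^\gamma\in L^r(\la)$, and its norm is comparable to $\|N^\gamma\|_{L^r(\la)}$.}
\medskip

For the domain \eqref{E:one} the condition is $1/q-1/p>\gamma/2$. Thus $L^\infty$ is mapped to $L^q$ exactly when $q<3$, and $L^2$ exactly when $q<4/3$. For the domain \eqref{E:two}, which we reach by approximation, the condition is
\[
\frac1q-\frac1p>\frac{2-m}{2(m-1)}\,\gamma .
\]

The condition $N^\gamma\in L^r$ is necessary on strictly convex domains without any doubling hypothesis. As a result there is no estimate at all, for $1\le p,q\le\infty$, on the strongly pseudoconvex domain $x_1^2+x_2^2+y_1^{10}+y_2^{10}<1$. On a $C^\infty$ variant of it, some continuous function has a Cauchy-Leray integral lying in no Hardy space $H^q$, $q>0$. Sufficiency, on the other hand, is false without doubling, even in class $C^k$ for any finite $k$. We do not know whether it holds for all convex $C^\infty$ domains.

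The proof rests on the following picture. At scale $\d$ the kernel is roughly constant on one family of balls in the output variable, and on a different family in the input variable. All these balls have measure about $\d^n$, and each interacts with about $N$ balls of the other family. Oscillation of the kernel reduces the $L^2$ norm from $N$ to $N^{1/2}$. A Calder\'on-Zygmund argument that uses both families gives the other exponents, and random sums of balls give the matching lower bounds.

We add a word about measures. On smooth strongly pseudoconvex domains such as \eqref{E:one}, $\la$ is comparable to surface measure and to Fefferman's measure. For \eqref{E:two} our necessary condition covers all the measures considered in \cite{LS2}, but we prove sufficiency only for $\la$.

Earlier work concerns the case $p=q$. Positive results are due to Hansson \cite{H} for complex ellipsoids and to Rotkevich \cite{Ro} for a class of linearly convex domains. Barrett and Lanzani \cite{BL} developed the $L^2$ theory for Reinhardt domains, with the first counter-examples, and \cite{LS3} treats boundary values on \eqref{E:one} and \eqref{E:two}. When $n=2$ we have $N=(1-\beta^2)^{-1/2}$, where $\beta$ is Barrett's projective invariant \cite{Ba}. Barrett and Edholm \cite{BE} showed that the $L^2$ norm on the quadric models is exactly $N^{1/2}$; this is the closest precedent for our formula. The symmetric use of projective dual variables also comes from \cite{Ba,BE}.

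\section{The Cauchy-Leray integral; the invariant $N$}\label{S:2}

Let $D$ be a bounded convex $C^2$ domain containing the origin, with boundary $X$, outer unit normal $\nu$ and surface measure $\sigma$. We write $\ip uv=\sum u_j\bar v_j$ and $\eta\cdot v=\sum\eta_jv_j$. The Cauchy-Leray integral is
\[
\Cin f(z)=\int_X\frac{f(w)}{\De(w,z)^n}\,d\la(w),\qquad \De(w,z)=\ip{w-z}{\nu(w)}.
\]
Here $d\la=(2\pi i)^{-n}\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}=c_nL\,d\sigma$, for a defining function with $|\nabla\rho|=2$ on $X$. The operator reproduces functions holomorphic near $\overline D$; see \cite[Ch.~IV]{Ra}. As in \cite{LS2}, we use the same definition when $X$ is $C^1$, is $C^2$ off a closed null set, and $L$ is integrable.

Let $T_x$ and $H_x$ be the real and complex tangent spaces at $x$. Let $S\ge0$ be the real symmetric operator on $H_x$ representing the second fundamental form, and put $\tilde S=i^{-1}Si$. In terms of real determinants,
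\[
K=\det S,\qquad L^2=\det\tfrac12(S+\tilde S).
\]
On the open set $\Omega$ where $X$ is $C^2$ and $L>0$, the function $N=L/\sqrt K$ is continuous with values in $[1,\infty]$. The measure $\la$ is carried by $\Omega$.

Given a measure $\mu$ on $X$, let $\|\Cin\|_{p,q}$ and $\|\Cin\|'_{p,q}$ be the best constants in
\begin{align*}
\sup_{0<s<1}\|\Cin f(s\,\cdot)\|_{L^q(\mu)}&\le\|\Cin\|_{p,q}\|f\|_{L^p(\mu)},\\
\|\Cin f\|_{L^q(Z,\mu)}&\le\|\Cin\|'_{p,q}\|f\|_{L^p(\mu)}.
\end{align*}
Here $f$ is bounded, and $Z\subset X$ is any compact set disjoint from the support of $f$. The first inequality says that $\Cin$ maps $L^p$ to $H^q$. The second, with $p=q$, is the one disproved in \cite{LS2}. It makes sense when $D$ is strictly convex, and then $\|\Cin\|'_{p,q}\le\|\Cin\|_{p,q}$.

\begin{Thm}\label{T:nec}
Let $D$ be strictly convex, with either kind of regularity above, and let $\Omega\neq\emptyset$. Let $\mu\ll\sigma$ be a finite measure whose density is continuous and positive on $\Omega$. If $1\le p\le\infty$ and $0<q\le p$, then
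\[
\|N^\gamma\|_{L^r(\Omega,\mu)}\le C(n,p,q)\,\|\Cin\|'_{p,q}.
\]
If $q>p$, then $\|\Cin\|'_{p,q}=\infty$.
\end{Thm}

Let $b(w,z)=\Re\De(w,z)$, the distance from $z$ to the real tangent hyperplane at $w$. We call $D$ {\em doubling} if, for some $A$,
\begin{equation}\label{E:D}
b(w,z)\le A\,b(z,w)\qquad\text{for all }w,z\in X.
\end{equation}
Bruna, Nagel and Wainger \cite{BNW} proved that if $X$ is $C^\infty$ and has finite order of contact with every real line, then the caps $Q(x,\d)=\{z\in X:b(x,z)<\d\}$ satisfy $Q(y,\d)\subset Q(x,C\d)$ whenever $Q(x,\d)$ and $Q(y,\d)$ meet. So all such domains are doubling, in particular all real-analytic ones.

\begin{Thm}\label{T:main}
Let $D$ be a bounded, convex, doubling $C^2$ domain, and let $\mu=\la$. If $1\le q\le p\le\infty$, $p>1$ and $q<\infty$, then
\[
c\,\|N^\gamma\|_{L^r(\la)}\le\|\Cin\|'_{p,q}\le\|\Cin\|_{p,q}\le C\,\|N^\gamma\|_{L^r(\la)}.
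\]
The constant $c>0$ depends only on $n,p,q$. The constant $C$ depends only on these and on a number $A$ for which \eqref{E:D}, \eqref{E:round} and \eqref{E:h} hold.
\end{Thm}

Conditions \eqref{E:round} and \eqref{E:h} below hold automatically for large $A$. We track them only in order to treat \eqref{E:two}. Doubling domains are strictly convex by Lemma \ref{L:caps}, so the lower bound follows from Theorem \ref{T:nec}.

\section{Proof of Theorem \ref{T:nec}}\label{S:3}

We first show that $\|\Cin\|'_{p,q}$ controls many test functions at once.

\begin{Lem}\label{L:sq}
Let $q<\infty$. Let $f_1,\dots,f_k$ be bounded functions with disjoint supports, and let $Z_i$ be compact and disjoint from the support of $f_i$. Then
\[
\Big\|\Big(\sum\chi_{Z_i}|\Cin f_i|^2\Big)^{1/2}\Big\|_{L^q(\mu)}\le C_q\|\Cin\|'_{p,q}\Big\|\sum f_i\Big\|_{L^p(\mu)}.
\]
\end{Lem}

\begin{proof}
Using finer and finer partitions of $X$, choose disjoint compact sets $Y_l,Y_l'$ whose characteristic functions both tend weak$^*$ to $1/3$ in $L^\infty(\sigma)$. Test with $f=\sum\pm f_i\chi_{Y_l}$ and $Z=Y_l'$. Khintchine's inequality bounds the $L^q(Y_l',\mu)$ norm of $(\sum\chi_{Z_i}|\Cin(f_i\chi_{Y_l})|^2)^{1/2}$ by the right-hand side. As $l\to\infty$, $\Cin(f_i\chi_{Y_l})\to\frac13\Cin f_i$ uniformly on $Z_i$, and the lemma follows.
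\end{proof}

Next we adapt the test sets of \cite{LS2} to an arbitrary point of $\Omega$. Let $T$ be either $\Cin$ or the operator obtained from it on replacing $\De(w,z)$ by $\De(z,w)$.

\begin{Lem}\label{L:local}
Let $x\in\Omega$ and $1\le N_0\le N(x)$, with $N_0<\infty$. Let $U$ be a sufficiently small neighborhood of $x$ in $X$, and let $U'\subset U$ be compact. There are finitely many disjoint compact sets $I\subset U$, and compact sets $Z_I\subset U'\setminus I$, such that $|T\chi_I|\ge c$ on $Z_I$ and each point of $U'$ lies in at least $cN_0$ of the $Z_I$. Here $c=c(n)>0$.
\end{Lem}

\begin{proof}
In this proof $\De$ is the denominator of $T$. Let $S_\e=S+\e$ at $x$, and let $E_0=\{v\in H_x:\Re\ip v{S_\e v}\le1\}$, whose polar body is $S_\e E_0$. For the first and second choice of $T$ respectively, put
\begin{align*}
\Theta(u,v)&=\ip v{Su},&P_0&=E_0\cap S_\e^{-1}(iS_\e E_0);\\
\Theta(u,v)&=\ip u{Sv},&P_0&=E_0\cap iE_0.
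\end{align*}
Since $\e|u||v|\le1$ for $u,v\in E_0$, we have $|\Theta|\le3$ on $P_0\times E_0$. The intersection of the ellipsoids of two quadratic forms is comparable to the ellipsoid of their sum, and $S_\e^{-1}+\tilde S_\e^{-1}=S_\e^{-1}(S_\e+\tilde S_\e)\tilde S_\e^{-1}$. So in both cases $P_0$ has volume $|P_0|\approx\det(S_\e+\tilde S_\e)^{-1/2}$. Fix $\e>0$ so small that
\[
L(x)|P_0|\approx1,\qquad L(x)|E_0|\gs N_0,
\]
with constants depending only on $n$.

Let $\pi$ be the orthogonal projection onto $H_x$. The pair $(\pi(z-y),\Im\De(y,z))$ is a coordinate system on $U$ in either variable, with Jacobian close to $1$ in modulus. Let $U''\subset U$ be a compact neighborhood of $U'$. For $y\in U''$, a small $\kappa=\kappa(n)$ and small $\d$, put
\[
I_y(\kappa)=\{w\in U:\ \pi(w-y)\in\kappa\sqrt\d P_0,\ |\Im\De(y,w)|\le\kappa\d\}.
\]
Then $\la(I_y(\kappa))\approx\kappa^{2n-1}\d^n$.

Suppose that $u=\pi(w-y)$ and $v=\pi(z-y)$ are $O(\sqrt\d)$, and that $\Im\De(y,w)$ and $\Im\De(y,z)$ are $O(\d)$. Then $w-y=u+o(\sqrt\d)$ and $z-y=v+o(\sqrt\d)$, where $o(\cdot)$ refers to shrinking $U$ and then $\d$. Taylor's formula gives
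\begin{gather*}
\Re\De(y,z)=\tfrac12\Re\ip v{Sv}+o(\d),\\
\De(w,z)-\De(w,y)-\De(y,z)=-\Theta(u,v)+o(\d).
\end{gather*}
Indeed the last left-hand side equals $\ip{y-z}{\nu(w)-\nu(y)}$ in the first case, and $\ip{y-w}{\nu(z)-\nu(y)}$ in the second. For $w\in I_y(\kappa)$, taking $z=w$ gives $|\De(w,y)|\le C_n\kappa\d$. Therefore
\begin{equation}\label{E:const}
|\De(w,z)-\De(y,z)|\le C_n\kappa\d\quad\text{if } w\in I_y(\kappa),\ \pi(z-y)\in4\sqrt\d E_0,
\end{equation}
provided that one of $\De(w,z)$, $\De(y,z)$ is $O(\d)$. (The exact identity shows that the other is then $O(\d)$ too.)

Take a maximal disjoint family of sets $I=I_y(\kappa)$, $y\in U''$. Fix $z\in U'$. The points $y'$ with
\[
\pi(z-y')\in\sqrt\d E_0,\qquad \d\le\Im\De(y',z)\le2\d
\]
form a subset of $U''$ of $\la$-measure $\gs N_0\d^n$. For each of them $I_{y'}(\kappa)$ meets a member $I=I_y(\kappa)$ of the family. Applying \eqref{E:const} at a common point, we get
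\[
y'\in I_y(C_n\kappa),\qquad |\De(w,z)-\De(y',z)|\le C_n\kappa\d\quad(w\in I).
\]
By the first relation, at least $cN_0$ different members $I$ arise. Since $\d\le|\De(y',z)|\le3\d$, the second gives, for small $\kappa$, that $|T\chi_I(z)|\ge c$ and that $|\De(w,z)|\ge\d/2$ for all $w\in I$. Let $Z_I$ be the set of $z\in U'$ with these two properties.
\end{proof}

We now prove the theorem, first for $q<\infty$ and $q\le p$. Fix $R\ge1$. Take finitely many disjoint small balls $U_i$ centered at points $x_i\in\Omega$, on each of which $\min(N,R)$ and $d\mu/d\la$ vary by at most a factor $2$. Apply Lemma \ref{L:local} with $N_i=\min(N(x_i),R)$ and $\mu(U_i')\ge\mu(U_i)/2$.

Retain each set $I\subset U_i$ independently with probability $\alpha_i$, where either all $\alpha_i=1$ or all $\alpha_i=1/N_i$. In both cases a given point of $U_i'$ lies in $\gs\alpha_iN_i$ retained sets $Z_I$ with probability $\gs1$. Apply Lemma \ref{L:sq} to the retained functions $a_i\chi_I$, with arbitrary $a_i\ge0$, and take expectations. Jensen's inequality gives
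\[
\Big(\sum a_i^q(\alpha_iN_i)^{q/2}\mu(U_i)\Big)^{1/q}\ls\|\Cin\|'_{p,q}\Big(\sum a_i^p\alpha_i\mu(U_i)\Big)^{1/p}.
\]
Optimizing in the $a_i$, we find that the numbers $\alpha_i^{1/2-1/p}N_i^{1/2}\mu(U_i)^{1/r}$ have $\ell^r$ norm $\ls\|\Cin\|'_{p,q}$. Use Vitali's covering theorem and let $R\to\infty$. This bounds the $L^r$ norms of both $N^{1/2}$ and $N^{1/p}$, and settles the case $q\le2$.

If $2<q\le p$, apply the same argument to the transpose of $\Cin$ with respect to $\mu$, acting from $L^{q'}$ to $L^{p'}$. It is the second operator $T$, conjugated by $d\mu/d\la$, and we obtain the bound for $N^{1/q'}$.

Finally, if $q>p$ we may assume $q<\infty$. A single ball with $\alpha=1$ gives $\mu(U)^{1/q}\ls\|\Cin\|'_{p,q}\,\mu(U)^{1/p}$. Shrinking $U$ shows that $\|\Cin\|'_{p,q}=\infty$.\qed

\section{Caps; the two families of balls}\label{S:4}

In this section and the next, $D$ is as in Theorem \ref{T:main}. With $\B$ the unit ball, we take $A$ so large that
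\begin{equation}\label{E:round}
A^{-1}\B\subset D\subset A\B.
\end{equation}
Implicit constants depend only on $n$, $A$ and the exponents. So does $\e\in(0,1)$, which may be decreased finitely many times. For sets, $E\approx E'$ means that each is contained in a bounded multiple of the other.

Let $\varrho$ be the Minkowski functional of $D$. It is convex and $A$-Lipschitz, $d\varrho_x\le\varrho$, and $b(x,z)\approx1-d\varrho_x(z)$. For $x\in X$ put
\[
E(x,\d)=\{v:\varrho(x\pm v)\le1+\d\},\qquad P(x,\d)=E(x,\d)\cap iE(x,\d).
\]
These are versions of Macbeath's regions \cite{Ma} and McNeal's polydiscs \cite{Mc}. We have $A^{-1}\d\B\subset E(x,\d)$ and $|d\varrho_x|\le\d$ on $E(x,\d)$. Hence $E(x,\d)\approx(E(x,\d)\cap T_x)+\d\B$, and $|\varrho-1|\le\d$ on $x+E(x,\d)$. The next lemma is the analogue of known facts about sections of convex functions; compare \cite{FM}.

\begin{Lem}\label{L:caps}
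Let $x,y\in X$, $\d>0$ and $t\ge1$.

{\rm(a)} $ct^\e E(x,\d)\subset E(x,t\d)\subset tE(x,\d)$. If $t\d\le1$, then also $E(x,t\d)\cap T_x\subset t^{1-\e}E(x,\d)$.

{\rm(b)} $b(x,y)\ls\d$ if and only if $y-x\in CE(x,\d)$, and in that case $E(y,\d)\approx E(x,\d)$. In particular $b$ is a quasi-distance.

{\rm(c)} $|x-y|+|\nu(x)-\nu(y)|\ls b(x,y)^\e$.
\end{Lem}

\begin{proof}
For $u\in T_x$ let $\phi_x(u)=\varrho(x+u)-1\ge0$ and $z=(x+u)/\varrho(x+u)$. As long as $\phi_x(u)\le1$,
\[
b(x,z)\approx\phi_x(u),\qquad b(z,x)\approx (d\phi_x)_u(u)-\phi_x(u).
\]
So \eqref{E:D} gives $(1+c)\phi_x(u)\le(d\phi_x)_u(u)\le C\phi_x(u)$. Integrating along rays,
\[
t^{1+c}\phi_x(u)\le\phi_x(tu)\le t^C\phi_x(u)\qquad\text{if }\phi_x(tu)\le1.
\]
Together with convexity this proves (a) for $t\d\le1$. The general case follows because $E(x,\d)\approx\d\B$ for $\d\ge1$.

In (b) the ``if'' part is clear, and for the converse we may assume $\d$ small. If $b(x,y)\le\d$ then $b(y,x)\ls\d$, so $x=y+u+O(\d)$ with $u\in T_y$ and $\phi_y(u)\ls\d$. Then $\phi_y(2u)\ls\d$, whence $\varrho(2x-y)\le1+C\d$, that is, $y-x\in E(x,C\d)$. By (a), $y+E(x,\d)\subset x+E(x,C'\d)$, so $E(x,\d)\subset E(y,C'\d)$. The reverse inclusion follows by symmetry.

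For (c) let $b(x,y)\le\d\le1$. By (a), $E(x,\d)$ lies in $C\d^\e\B$ and contains $c\d^{1-\e}\B\cap T_x$. Since $|d\varrho_y|\ls\d$ on $E(x,\d)$, the component of $\nu(y)$ in $T_x$ is $O(\d^\e)$. For small $\d$, \eqref{E:round} prevents $\nu(y)$ from being close to $-\nu(x)$.
\end{proof}

Let $h(x,\d)=\sup\{|\ip v{\nu(x)}|:v\in E(x,\d)\}$. Since $X$ is $C^2$, the set $E(x,\d)$ contains $c\sqrt\d\,\B\cap T_x$ for $\d\le1$. Hence $h(x,\d)\gs\sqrt\d$, and the proof of (c) gives $|\nu(x)-\nu(y)|\ls\sqrt\d$ when $b(x,y)\le\d$. So after enlarging $A$,
\begin{equation}\label{E:h}
h(y,\d)\le A\,h(x,\d)\qquad\text{if }b(x,y)\le\d\le1.
\end{equation}
This is the only place where the size of the curvature enters our constants.

We now introduce the dual variables
\[
\z(w)=\frac{\overline{\nu(w)}}{\ip w{\nu(w)}},\qquad \ell(w,z)=1-\z(w)\cdot z=\frac{\De(w,z)}{\ip w{\nu(w)}},
\]
and the forms $\theta=\z\cdot dw$ and $\omega=(2\pi i)^{-n}\theta\wedge(d\theta)^{n-1}=\ip w{\nu}^{-n}d\la$. Thus $\Cin f=\int f\ell^{-n}\omega$. Since $\Re\ip w{\nu(w)}\ge1/A$, we have $|\omega|\approx d\la$ and
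\begin{equation}\label{E:sector}
|\tau+\ell(w,z)|\approx\tau+|\ell(w,z)|\qquad(\tau>0,\ z\in\overline D).
\end{equation}
Define two complex norms,
\[
|v|_{x,\d}=\sup_{w\in X}\frac{|\z(w)\cdot v|}{\d+|\ell(w,x)|},\qquad
|\eta|^*_{x,\d}=\sup_{z\in X}\frac{|\eta\cdot z|}{\d+|\ell(x,z)|},
\]
and two families of balls in $X$,
\[
B(x,\d)=\{y:|y-x|_{x,\d}<1\},\qquad B^*(x,\d)=\{y:|\z(y)-\z(x)|^*_{x,\d}<1\}.
\]
Let $d(x,y)=\inf\{\d:y\in B(x,\d)\}$, and define $d^*$ in the same way. The {\em twin} of a statement is obtained by exchanging the roles of the point and the covector.

\begin{Lem}\label{L:norms}
The unit ball of $|\cdot|_{x,\d}$ is comparable to $P(x,\d)$. For $t\ge1$ we have $t^{-1}|v|_{x,\d}\le|v|_{x,t\d}\ls t^{-\e}|v|_{x,\d}$, and likewise for $|\cdot|^*$.
\end{Lem}

\begin{proof}
If $v\in E(x,\d)$ then $d\varrho_w(x\pm v)\le1+\d$, so $|d\varrho_w(v)|\ls\d+b(w,x)$. Hence $|v|_{x,\d}\ls1$ on $P(x,\d)$. Conversely, if $|v|_{x,\d}$ is small, then by \eqref{E:sector} no function $\d+\ell(w,\cdot)$ vanishes on the disc $\{x+av:|a|\le1\}$. The disc therefore misses $(1+\d)X$, and $v\in P(x,\d)$.

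For the other norm we claim that, for $\d\le1$,
\[
\d\,|\eta|^*_{x,\d}\approx|\eta\cdot x|+\sup\{|\eta\cdot v|:v\in E(x,\d)\cap H_x\}.
\]
For $\gs$, test with $z=x$ and $z=(x+v)/\varrho(x+v)$. For $\ls$, let $z\in X$ and $t\d=\d+|\ell(x,z)|$; then $z-x+\ell(x,z)x$ lies in $H_x\cap CtE(x,\d)$.

The decay $t^{-\e}$ now follows from Lemma \ref{L:caps}(a), since both norms are comparable to $|\cdot|/\d$ for $\d\ge1$. The lower bound is immediate from the definitions.
\end{proof}

Using the lemma at the scale $\d+|\ell(w,x)|$, we obtain
\begin{equation}\label{E:hold}
|\z(w)\cdot v|\ls\d^\e(\d+|\ell(w,x)|)^{1-\e}|v|_{x,\d}
\end{equation}
and its twin. So the suprema defining the norms may be restricted to $|\ell|\le C\d$. Also,
\begin{equation}\label{E:stable}
\d+|\ell(w,x+v)|\approx\d+|\ell(w,x)|\qquad\text{if }|v|_{x,\d}\ls1,
\end{equation}
and the twin holds too. It follows that $|\cdot|_{y,\d}\approx|\cdot|_{x,\d}$ for $y\in B(x,\d)$, and hence that $d$ is a quasi-distance. The same is true of $d^*$, and $d,d^*\gs b$.

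We may also move both variables. Let $w,z\in X$, let $\d$ be small, and suppose $|\hat z-z|_{z,\d}\le C_0$ and $|\eta-\z(w)|^*_{w,\d}\le C_0$. Then $\hat z=(1+O(\d))z'$ with $z'\in X$ and $|z'-z|_{z,\d}\ls1$. Apply \eqref{E:hold} to $\z(w)\cdot(\hat z-z)$, and its twin to $(\eta-\z(w))\cdot z'$. We get $|\eta\cdot\hat z-\z(w)\cdot z|\ls\d^\e(\d+|\ell(w,z)|)^{1-\e}$. So if $C_1$ is large in terms of $C_0$, \eqref{E:sector} gives
\begin{equation}\label{E:joint}
|C_1\d+1-\eta\cdot\hat z|\approx\d+|\ell(w,z)|.
\end{equation}

\begin{Prop}\label{P:vol}
For $\d\ls1$ we have $\la(B(x,\d))\approx\la(B^*(x,\d))\approx\d^n$. If $\chi$ is a $C^1$ function on $B(x,\d)$ with $|d\chi|\ls|dy|_{x,\d}$, or on $B^*(x,\d)$ with $|d\chi|\ls|d\z|^*_{x,\d}$, then the integral of $|d\chi\wedge(d\theta)^{n-1}|$ over that ball is $O(\d^{n-1})$.
\end{Prop}

\begin{proof}
For $B$ put $[v]=|v|_{x,\d}$. For $B^*$ put
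\[
[v]=\d^{-1}\big(|\z(x)\cdot v|+\sup\{|\eta\cdot v|:|\eta|^*_{x,\d}\le1\}\big).
\]
Let $[\cdot]'$ be the dual norm. By definition $|\z(y)\cdot v|\le\d|v|_{y,\d}$ and $|\eta\cdot y|\le\d|\eta|^*_{y,\d}$. Using also \eqref{E:stable} and its twin, we get in both cases, for $y$ in the ball,
\[
[y-x]\ls1,\qquad[y]\ls\d^{-1},\qquad[\z(y)]'\ls\d.
\]
Let $\mathcal N$ be the $2n$-dimensional manifold of pairs $(y,\xi)$, with $y$ in the ball, $\xi=t\overline{\nu(y)}$ and $1\le\d t\le2$. Make a complex linear change of $y$, and the contragredient change of $\xi$, so that $[\cdot]$ and $[\cdot]'$ become comparable to the Euclidean norm. Then $\mathcal N$ has diameter $O(1)$. By convexity $\Re(\xi-\xi')\cdot(y-y')\ge0$ on $\mathcal N$. So Minty's map \cite{Mi}, $(y,\xi)\mapsto y+\bar\xi$, does not decrease distances, and $\mathcal N$ has area $O(1)$.

Put $s=\d\,\xi\cdot y$, so that $|s|\approx1$ and $\d\xi=s\z$. The forms $ds/s$, $\theta/\d=\xi\cdot dy/s$ and $d\theta/\d$ are $O(1)$ on $\mathcal N$. So is $d\chi$. This is clear for $B$. For $B^*$, evaluate on a unit tangent vector of $\mathcal N$. The definition of $[\cdot]'$ and the relation $\d\,d\xi=s\,d\z+\z\,ds$ give $d\z=a\z(y)+\eta$ with $|\eta|^*_{x,\d}\ls1$. Pairing with $y$ gives $a=-\z\cdot dy-\eta\cdot y=O(\d)$, and so $|d\z|^*_{x,\d}\ls1$.

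For a form of top degree on $X$, wedging with $ds/s$ is the same as wedging with $dt/t$. All the upper bounds follow.

For the lower bound, choose $w_1,\dots,w_n$ with $|\ell(w_k,x)|\le C\d$ so as to maximize $|\det(\z(w_k))|$. By Cramer's rule $\d|v|_{x,\d}\ls\max_k|\z(w_k)\cdot v|$. Let $s=1/(1+\d)$ and
\[
F(z)=\prod_k\Big(\frac{\d}{\d+1-\z(w_k)\cdot z}\Big)^M,\qquad \e M>n.
\]
Then $|F(sx)|\approx1$, while $|F(y)|\ls(1+d(x,y)/\d)^{-\e M}$ on $X$. The reproducing formula at $sx$ and the upper bounds give
\[
1\ls\d^{-n}\la(B(x,t\d))+t^{n-\e M}.
\]
A large fixed $t$ yields the lower bound for $B$.

The same proof works for $B^*$, given the twin formula
\[
F(s\z(x))=\int_XF(\z(y))\,(1-s\z(x)\cdot y)^{-n}\,\omega(y),\qquad0\le s<1,
\]
for $F$ holomorphic near $\{s\z(y):0\le s\le1,\ y\in X\}$. To prove it, write $(1-\eta\cdot z)^{-n}=\sum c_\alpha\eta^\alpha z^\alpha$. Since $\Cin$ reproduces monomials, $\int\z^\alpha y^\beta\omega$ equals $1/c_\alpha$ if $\alpha=\beta$, and $0$ otherwise. This gives the formula for $F(s'\,\cdot)$ when $s$ and $s'$ are small. Both sides are real-analytic in $(s,s')\in[0,1)\times[0,1]$, so it holds in general.
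\end{proof}

The quantity that plays the role of $N$ at scale $\d$ is
\[
N(x,\d)=\frac{\d\,|E(x,\d)|}{h(x,\d)\,|P(x,\d)|};\qquad\text{we set}\quad W(x)=\sup_{\d\le1}N(x,\d).
\]
Clearly $W\gs1$. Passing through the scale $t\d$, and using Lemma \ref{L:caps} and \eqref{E:h}, we get
\begin{equation}\label{E:slow}
N(y,\d)\ls t^CN(x,\d)\qquad\text{if }b(x,y)\le t\d,\ t\ge1.
\end{equation}

\begin{Prop}\label{P:W}
The measure $\la$ is doubling for the caps $Q(x,\d)$, and $\|W\|_{L^a(\la)}\ls\|N\|_{L^a(\la)}$ for $0<a\le\infty$.
\end{Prop}

\begin{proof}
Write $Q,E,P,h$ for these objects at $(x,\d)$. Cover $Q$ by balls $B(y_i,\d)$, $1\le i\le k$, with $y_i\in Q$ and $d(y_i,y_j)\gs\d$ for $i\ne j$. Then $\la(Q)\ls k\d^n\ls\la(Q(x,C\d))$. The sets $y_i+cP$ are disjoint and lie in $x+CE$, while the sets $y_i+CP$ cover $x+cE$. So $k\approx|E|/|P|$. By Lemma \ref{L:caps}(a) we get doubling, and
\[
\la(Q)\approx\d^n|E|/|P|=\d^{n-1}h\,N(x,\d).
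\]

We claim that for small $\d$
\begin{equation}\label{E:K}
\int_QN^{-1}d\la\le c_n\int_Q\sqrt K\,d\sigma\ls\d^{n-1}h.
\end{equation}
Parametrize $Q$ by $z=(x+u)/\varrho(x+u)$, with $u\in CE\cap T_x$; then $d\sigma\approx du$. Projection along $z$ carries $H_z$ onto the kernel of the functional $\alpha(v)=\Im\z(z)\cdot v$ on $T_x$, and $|\alpha|\approx1$. The Hessian of $\varrho$ at $z$ annihilates $z$. Hence $K(z)\approx\adj(\nabla^2\phi_x(u))(\alpha,\alpha)$, where $\adj$ is the adjugate matrix.

Choose a linear map $\Lambda$ of $T_x$ taking the unit ball to a set comparable to $E\cap T_x$, and let $\psi=\d^{-1}\phi_x\circ\Lambda$. By \eqref{E:h}, $|\Lambda^T\alpha|\ls h$. Thus
\[
K\approx\frac{\d^{2n-2}}{(\det\Lambda)^2}\adj(\nabla^2\psi)(\Lambda^T\alpha,\Lambda^T\alpha)\ls\frac{\d^{2n-2}h^2}{(\det\Lambda)^2}\det(1+\nabla^2\psi).
\]
The convex function $\psi$ is $O(1)$ on any fixed ball, so its gradient is too. As $u\mapsto u+\nabla\psi(u)$ is injective, the integral of $\det(1+\nabla^2\psi)\ge1$ over such a ball is $O(1)$. This proves \eqref{E:K}.

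By \eqref{E:K} and Jensen's inequality, for every $s>0$,
\[
N(x,\d)\ls\Big(\frac1{\la(Q)}\int_QN^{-1}d\la\Big)^{-1}\le\Big(\frac1{\la(Q)}\int_QN^sd\la\Big)^{1/s}.
\]
This is trivial when $\d\approx1$. The case $a=\infty$ follows at once. For $a<\infty$, take $s=a/2$ and use the $L^2$ maximal theorem for caps.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:5}

Fix a large even integer $M$, a large $C_1$, and then a small $\d_0$. For $\d>0$ put $\tau=C_1\d$ and $k_m(u)=(\tau/(\tau+1-u))^m$. For bounded $f,g$ let
\[
\Lambda_\d=\tau^{-n}\iint k_{M+2}(\z(w)\cdot z)\,f(w)g(z)\,\omega(w)\,\omega(z).
\]
For $1/2\le s<1$ and $\tau_0=(1-s)/s$, the beta integral gives
\[
\int g(z)\,\Cin f(sz)\,\omega(z)=c\,s^{-n}\int_0^\infty(1-\tau_0/\tau)_+^{M+1-n}\,\Lambda_\d\,\frac{d\d}{\d}.
\]
The range $\d\ge\d_0$ contributes $O(\|f\|_1\|g\|_1)$, and the same bound holds for the left-hand side when $s\le1/2$. By Proposition \ref{P:W} it is therefore enough to prove
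\begin{equation}\label{E:goal}
\sum_\d|\Lambda_\d|\ls\|W^\gamma\|_r\|f\|_p\|g\|_{q'}.
\end{equation}
Here and below $\d$ runs over the {\em scales} $2^{-j}\d_*$, $j\ge0$, for an arbitrary $\d_*\in[\d_0/2,\d_0]$.

At each scale cover $X$ by balls $B_J=B(z_J,\d)$ whose centers are at mutual $d$-distance $\gs\d$. Put $\d_J=\d$ and
\[
N_J=N(z_J,\d),\qquad\Bx_J=\{z\in\C^n:|z-z_J|_{z_J,\d}\le3\}.
\]
Take a $C^1$ partition of unity $\chi_J\ge0$ on $X$, with $\chi_J\gs1$ on $B_J$, supported where $|z-z_J|_{z_J,\d}\le2$, and Lipschitz with constant $O(1)$ for that norm. Let $\tilde B_J=B(z_J,C\d)$, with $C$ so large that this ball contains the support of every $\chi_{J'}$ of the same scale that meets the support of $\chi_J$. The twin objects carry the index $I$: points $w_I$, balls $B^*(w_I,\d)$, boxes $\Bx_I$ around $\z(w_I)$, and so on.

In the manner of Wilson's intrinsic square function \cite{W}, define
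\[
a_J(g)=\d^{-n}\sup_\psi\Big|\int g\psi\,d\la\Big|+\d^{1-n}\int_{\tilde B_J}|g|\,d\la.
\]
The supremum is over $\psi$ supported in $\tilde B_J$, with $\int\psi\,d\la=0$, $|\psi|\le1$ and $|\psi(y)-\psi(y')|\le(d(y,y')/\d)^\e$. Let $R=\sum z_j\partial/\partial z_j$.

\begin{Lem}\label{L:canc}
The following statements and their twins hold.

{\rm(a)} For every weight $\varpi\ge0$, summing over all scales,
\[
\sum_J\d_J^n\,a_J(g)^2\inf_{\tilde B_J}\varpi\ls\int|g|^2\varpi\,d\la.
\]

{\rm(b)} Fix a scale and $m\in\{M,M+1\}$. There are measures $\mu_J$ on $\Bx_J$, with $\|\mu_J\|\ls\d^na_J(g)$, such that for every $\Phi$ holomorphic near $\bigcup\Bx_J$,
\[
\d\int g\,(R+m)\Phi\ \omega=\sum_J\int\Phi\,d\mu_J.
\]
\end{Lem}

\begin{proof}
(a) Choose an admissible $\psi_J$ for each $J$. If $\d_{J'}\le\d_J$, then $|\int\psi_J\bar\psi_{J'}d\la|\ls\d_{J'}^n(\d_{J'}/\d_J)^\e$, and the integral vanishes unless the supports meet. Schur's test with weights $\d_J^{n/2}$ shows that the functions $\d_J^{-n/2}\psi_J$ have a bounded Gram matrix. The second term of $a_J$ contributes at most $C\sum\d^2\|g\|_2^2$. This proves (a) for $\varpi=1$. For general $\varpi$, apply this case to $g\chi_{\{\varpi>t\}}$ and integrate in $t$.

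(b) On the complex manifold $\{\z\cdot z=1\}$, the field $V=z\cdot\partial_z-\z\cdot\partial_\z$ satisfies $\theta(V)=1$ and $\iota_Vd\theta=0$. For holomorphic $\Phi$ the form $d\Phi\wedge\theta\wedge(d\theta)^{n-1}$ vanishes there, for reasons of degree. Contracting with $V$ gives
\begin{equation}\label{E:reeb}
(V\Phi)\,\theta\wedge(d\theta)^{n-1}=d\Phi\wedge(d\theta)^{n-1}.
\end{equation}
Note that $V=R$ on functions of $z$, and $V=-R$ on functions of $\z$. This identity plays the part of the integration identity of \cite{LS1,LS3}.

By Lemma \ref{L:caps}(c), $\omega/d\la$ is H\"older continuous, so $|\int\chi_J\omega|\approx\d^n$. Let $g_J=\int g\chi_J\omega/\int\chi_J\omega$, and define $\Psi_J$ in the same way from $\Psi=\d R\Phi$. By \eqref{E:reeb} and Stokes' theorem,
\[
\int g\Psi\omega=\sum_J\int g\chi_J(\Psi-\Psi_J)\,\omega
+c\,\d\sum_{J,J'}(g_{J'}-g_J)\int\chi_J\Phi\,d\chi_{J'}\wedge(d\theta)^{n-1}.
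\]
Suppose $|\Phi|\le1$ on $\Bx_J$. Since $|\d z|_{z_J,\d}\ls1$ there, Cauchy's estimates show that $\Psi$ is bounded and Lipschitz for this norm on the support of $\chi_J$. By Lemma \ref{L:norms}, $\chi_J(\Psi-\Psi_J)\,\omega/d\la$ is then a bounded multiple of an admissible $\psi$. Similarly $|g_{J'}-g_J|\ls a_J(g)$ when the supports meet. By Proposition \ref{P:vol}, the terms with index $J$ are $O(\d^na_J(g))$. So is $\d m\int g\chi_J\Phi\,\omega$. The Hahn-Banach theorem represents their sum by a measure on $\Bx_J$.
\end{proof}

The next lemma is where oscillation produces $N^{1/2}$ in place of $N$.

\begin{Lem}\label{L:matrix}
Fix a scale, $0\le\vartheta\le1$, and arbitrary points $\eta_I\in\Bx_I$, $\hat z_J\in\Bx_J$. The matrix $N_I^{(\vartheta-1)/2}\,k_M(\eta_I\cdot\hat z_J)\,N_J^{-\vartheta/2}$ has norm $O(1)$ on $\ell^2$.
\end{Lem}

\begin{proof}
Fix $x\in X$ and a dyadic $t\ge1$. Consider the block of indices with
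\[
z_J\in Q(x,\d),\qquad t\d\le\d+b(x,w_I)<2t\d.
\]
We shall show that on this block $F(z)=\sum\alpha_Ik_M(\eta_I\cdot z)$ satisfies
\begin{equation}\label{E:block}
\sum_J|F(\hat z_J)|^2\ls t^{3-M/2}N(x,\d)\sum_I|\alpha_I|^2.
\end{equation}
This is enough. Indeed, let $x$ run over separated centers of caps covering $X$, and assign each $J$ to one cap. For fixed $t$, each $I$ occurs in $O(t^C)$ blocks, and by \eqref{E:slow} the weights cost another factor $t^C$. For large $M$ we can sum over $t$.

Write $E,P,h$ for these objects at $(x,\d)$. The unit balls of $|\cdot|_{x,\d}$ centered at the $\hat z_J$ have bounded overlap and lie in $x+CE$. Choose a smooth $\chi\ge0$, equal to $1$ there and supported in $x+C'E$, with $|\partial_v^j\chi|\le C_j$ for $v\in E$. The sub-mean value property gives
\[
\sum_J|F(\hat z_J)|^2\ls\frac1{|P|}\int\chi|F|^2dV=\frac1{|P|}\sum_{I,I'}\alpha_I\bar\alpha_{I'}\Gamma_{II'},
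\]
where $\Gamma_{II'}=\int\chi\,u_I^{-M}\bar u_{I'}^{-M}dV$ and $u_I(z)=(\tau+1-\eta_I\cdot z)/\tau$. The support of $\chi$ lies within $O(\d)$ of $Q(x,C\d)$. So if $C_1$ is large, \eqref{E:joint} gives there
\begin{equation}\label{E:u}
|u_I(z)|\approx1+|\ell(w_I,z)|/\d\gs t.
\end{equation}

Let $\kappa$ be the maximum of $|\eta_{I'}\cdot v|/\d$ over $v\in E$ with $\eta_I\cdot v=0$. In an extremal direction $v$, the function $u_I$ is constant, while $u_{I'}$ is affine with slope of size $\kappa$. If $\kappa\ge1$, integrate by parts $M/2$ times in this direction, so that all derivatives fall on $\chi$. In every case we obtain
\[
|\Gamma_{II'}|\ls\int_{\operatorname{supp}\chi}|u_I|^{-M/2}\,Y^{-M/2}dV,\qquad Y=(1+\kappa)|u_I||u_{I'}|.
\]

We claim that $d^*(w_I,w_{I'})\ls Y(z)^{1/\e}\d$ for each $z$ in the support of $\chi$. Let $y\in X$ with $|\ell(w_I,y)|\le C\d$. Then $y-z\in CtE$ and $|1-\eta_I\cdot y|\ls\d$. Write $y-z=v+aw_I$ with $\eta_I\cdot v=0$. Since $\eta_I\cdot w_I=1+O(\d)$, we have $|a|\ls\d|u_I(z)|$, and so $v\in C|u_I(z)|E$ by \eqref{E:u}. Hence
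\[
|1-\eta_{I'}\cdot y|\ls\d\big(|u_{I'}|+\kappa|u_I|+|u_I|\big)\ls\d Y.
\]
It follows that $|\eta_{I'}-\z(w_I)|^*_{w_I,\d}\ls Y$. So at the scale $\d'=CY^{1/\e}\d$, the covector $\eta_{I'}$ is within $O(1)$ of both $\z(w_I)$ and $\z(w_{I'})$, in their respective norms. By the twin of \eqref{E:stable} these two norms are equivalent, and the claim follows.

Finally, \eqref{E:h} at the scale $t\d$ gives $\sup_{v\in E}|\z(w_I)\cdot v|\gs h/t$. Slice $x+C'E$ by the level sets of the real or imaginary part of $\ell(w_I,\cdot)$, whichever varies more. Then \eqref{E:u} gives $\int_{\operatorname{supp}\chi}|u_I|^{-2}dV\ls t\d|E|/h$. Altogether
\[
|\Gamma_{II'}|\ls t^{3-M/2}\,\frac{\d|E|}{h}\,\Big(1+\frac{d^*(w_I,w_{I'})}\d\Big)^{-\e M/2}.
\]
By Proposition \ref{P:vol} the last factor has bounded sum over $I'$. Schur's test yields \eqref{E:block}.
\end{proof}

Put $d\la'=W^{-1}d\la$. Apply the lemma with $\vartheta=0$, and with the centers of the boxes, to a single $I$. We see that $O(N_I)$ indices $J$ satisfy $|\ell(w_I,z_J)|\ls\d$. On their balls $W\gs N_I$, by \eqref{E:slow}. Since also $\la'(X)\ls1$, we conclude that
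\begin{equation}\label{E:plank}
\la'\{z:|\ell(w,z)|\le t\}\ls t^n\qquad(w\in X,\ t>0).
\end{equation}
The twin of \eqref{E:plank} follows by taking $\vartheta=1$ and a single $J$.

We now combine the scales. Define
\begin{gather*}
F_\d(z)=\d^{-n}\int k_{M+1}(\z(w)\cdot z)f(w)\,\omega(w),\\
c_J=\max_{\Bx_J}|F_{\d_J}|,\qquad Gf=\Big(\sum_Jc_J^2\chi_{B_J}\Big)^{1/2}.
\end{gather*}
We have $\tau(R+m)k_m=m(1+\tau)k_{m+1}$, with $R$ acting in either variable, and by \eqref{E:joint} the kernels are holomorphic near the boxes. Lemma \ref{L:canc}(b) therefore gives
\begin{equation}\label{E:pair}
\sum_\d|\Lambda_\d|\ls\sum_J\d_J^n\,c_J\,a_J(g).
\end{equation}
Its twin gives $F_\d(z)=\d^{-n}\sum_I\int k_M(\eta\cdot z)\,d\mu_I(\eta)$, with $\|\mu_I\|\ls\d^na_I(f)$. Apply Lemma \ref{L:matrix}, with $\hat z_J$ a point where $c_J$ is attained, and average over the $\eta_I$ by Minkowski's inequality. At each scale we get $\sum N_J^{-\vartheta}c_J^2\ls\sum N_I^{1-\vartheta}a_I(f)^2$. By \eqref{E:slow} and Lemma \ref{L:canc}(a),
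\begin{equation}\label{E:L2}
\int(Gf)^2W^{-\vartheta}d\la\ls\int|f|^2W^{1-\vartheta}d\la,\qquad0\le\vartheta\le1.
\end{equation}

Next we show that
\begin{equation}\label{E:weak}
\la'\{Gf>\alpha\}\ls\alpha^{-1}\|f\|_{L^1(\la)}.
\end{equation}
We may assume $\alpha\ge C\|f\|_1$. Apply the Calder\'on-Zygmund decomposition \cite{CW} to $f\omega/d\la$ on the space $(X,d^*,\la)$. We get $f=f_0+\sum_{i\ge1}f_i$, with $\|f_0\|_2^2\ls\alpha\|f\|_1$, with $f_i$ supported in $B^*(w_i,t_i)$, and with
\[
\int f_i\,\omega=0,\qquad\sum\|f_i\|_1\ls\|f\|_1,\qquad\sum t_i^n\ls\alpha^{-1}\|f\|_1.
\]
The part $f_0$ is handled by \eqref{E:L2} with $\vartheta=1$. By \eqref{E:plank} we may discard the sets $\{z:|\ell(w_i,z)|\le Ct_i\}$. If $l=|\ell(w_i,z)|>Ct_i$ and $z\in B_J$, the coefficient $c_J$ belonging to $f_i$ is at most
\[
C\,\d^{-n}\Big(\frac{t_i}\d\Big)^\e\Big(\frac\d{\d+l}\Big)^{M+1}\|f_i\|_1,\qquad\d=\d_J.
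\]
For $\d<t_i$ this is the size estimate \eqref{E:joint}, since $|\ell(w,z)|\approx l$ on the support of $f_i$. For $\d\ge t_i$ it follows from $\int f_i\omega=0$, Lemma \ref{L:norms}, and Cauchy's estimate on $\{|\eta-\z(w_i)|^*_{w_i,\d}\le3\}$. Summing over scales gives $Gf_i(z)\ls t_i^\e\,l^{-n-\e}\|f_i\|_1$. By \eqref{E:plank} its $\la'$-integral over $l>Ct_i$ is $O(\|f_i\|_1)$. This proves \eqref{E:weak}.

We deduce that
\begin{equation}\label{E:G}
\|Gf\|_q\ls\|W^\gamma\|_r\|f\|_p\qquad\text{if }q\le2.
\end{equation}
If $p\le2$, Marcinkiewicz interpolation shows that $G$ maps $L^p(\la)$ to $L^p(\la')$, and H\"older's inequality gives \eqref{E:G} with $\gamma=1/p$. If $p>2$, use \eqref{E:L2} with $\vartheta/r=1/q-1/2$, and H\"older's inequality on both sides; this gives $\gamma=1/2$.

It remains to bound \eqref{E:pair} by $\|Gf\|_q\|g\|_{q'}$ when $1\le q\le2$. Let $\mathcal M$ be the maximal operator for the balls $B$, and put
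\[
\varpi=\big(\mathcal M\sqrt{Gf}\big)^{4-2q},\qquad\varpi_J=\Big(\frac1{\la(B_J)}\int_{B_J}\sqrt{Gf}\,d\la\Big)^{4-2q}.
\]
We omit the indices with $c_J=0$. By Jensen's inequality $\varpi_J^{-1}$ is at most the mean of $(Gf)^{q-2}$ over $B_J$, so $\sum\d_J^nc_J^2\varpi_J^{-1}\ls\|Gf\|_q^q$. Since $\varpi_J\ls\varpi$ on $\tilde B_J$, Lemma \ref{L:canc}(a) and the maximal theorem give
\[
\sum\d_J^na_J(g)^2\varpi_J\ls\int|g|^2\varpi\,d\la\ls\|g\|_{q'}^2\|Gf\|_q^{2-q}.
\]
The Cauchy-Schwarz inequality and \eqref{E:G} now prove \eqref{E:goal} for $q\le2$.

If $q>2$, exchange $f$ with $g$, the two families of balls, and $(p,q)$ with $(q',p')$. Lemma \ref{L:matrix} is unchanged by transposition, and every other ingredient has been proved together with its twin. Since $1<q'<2$, we obtain \eqref{E:goal} with $\gamma=1/q'$. This completes the proof.\qed

\section{The first example}\label{S:6}

\begin{Cor}
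For the domain \eqref{E:one} and $1\le p,q\le\infty$, each of $\|\Cin\|_{p,q}$ and $\|\Cin\|'_{p,q}$ is finite (for $\la$ or for $\sigma$) if and only if
\[
\frac1q-\frac1p>\max\Big\{\frac14,\ \frac1{2p},\ \frac12-\frac1{2q}\Big\}.
\]
\end{Cor}

\begin{proof}
Let $\rho=|z_2|^2+x_1^2+y_1^4-1$. On $X$ we have $b(w,z)\approx\rho(z)-\rho(w)-d\rho_w(z-w)$. The quadratic terms of $\rho$ contribute symmetrically in $w$ and $z$, and $t^4-s^4-4s^3(t-s)\approx(t-s)^2(s^2+t^2)$. So \eqref{E:D} holds.

The space $H_z$ is spanned by $(\bar z_2,-\rho_{z_1})$, where $\rho_{z_1}=x_1-2iy_1^3$. The Hessian of $\rho$ is comparable to $(\Re v_1)^2+y_1^2(\Im v_1)^2+|v_2|^2$. So the eigenvalues of $S$ are comparable to $1$ and to $y_1^2|z_2|^2+|\rho_{z_1}|^2\approx|z_1|^2$. Thus $L\approx1$ and $N\approx|z_1|^{-1}$, and $N^\gamma\in L^r$ exactly when $\gamma r<2$. Now apply Theorems \ref{T:nec} and \ref{T:main}.
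\end{proof}

In the $(1/p,1/q)$ square this is the region strictly above the broken line through $(0,\frac13)$, $(\frac14,\frac12)$, $(\frac12,\frac34)$ and $(\frac23,1)$.

\section{The second example}\label{S:7}

\begin{Cor}
For the domain \eqref{E:two}, the measure $\la$, and $1\le p,q\le\infty$, each of $\|\Cin\|_{p,q}$ and $\|\Cin\|'_{p,q}$ is finite if and only if
\[
\frac1q-\frac1p>\frac{2-m}{2(m-1)}\,\gamma.
\]
In particular no pair $(p,q)$ is admissible when $m\le6/5$.
\end{Cor}

\begin{proof}
We use the smooth approximations of \cite{LS2}, defined for small $t>0$ by
\[
\rho_t=\varphi_t(x_1)+y_1^2+|z_2|^2-1,\qquad\varphi_t(x)=(x^2+t^2)^{m/2}.
\]
Here $\varphi_t''(x)\approx(|x|+t)^{m-2}$, uniformly in $t\ge0$. As in Section \ref{S:6}, the eigenvalues of $S$ are comparable to $1$ and $1+\varphi_t''(x_1)|z_2|^2$. Hence
\[
N^2\approx L\approx1+(|x_1|+t)^{m-2}|z_2|^2.
\]
For $t=0$ it follows that $N^\gamma\in L^r(\la)$ exactly when $(2-m)(1+\gamma r/2)<1$, which is the stated condition. Theorem \ref{T:nec} gives necessity. When the condition holds, the norms $\|N^\gamma\|_r$ are bounded uniformly in $t$.

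We check that $A$ can be taken independent of $t$. This is clear for \eqref{E:round}. For \eqref{E:D} it follows from the symmetric estimate
\[
\varphi_t(y)-\varphi_t(x)-\varphi_t'(x)(y-x)\approx(y-x)^2(|x|+|y|+t)^{m-2}.
\]
For \eqref{E:h}, let $h=h(z,\d)$ and $v\in E(z,\d)$, with $\d\le1$. Uniform strong convexity gives $|v|\ls\sqrt\d$. If $z_2\neq0$, the vector $(0,i\sqrt\d\,z_2/|z_2|)$ lies in $CE(z,\d)$, so $h\gs\sqrt\d\,|z_2|+\d$. Since $|\nu_2(z)|\approx|z_2|$, we get $|v||\nu_2(z)|\ls h$, then $|v_1\nu_1(z)|\ls h$, and hence $|v_1|\ls h$. If $b(z,w)\le\d$, then $|w-z|\ls\sqrt\d$, and so
\[
|\ip v{\nu(w)}|\ls|v_1|+\sqrt\d\,(|z_2|+\sqrt\d)\ls h.
\]
As $E(w,\d)\approx E(z,\d)$, this is \eqref{E:h}.

Theorem \ref{T:main} now bounds $\|\Cin\|_{p,q}$ uniformly for $t>0$. Identify the boundaries by radial projection, fix $s<1$ and a bounded $f$, and let $t\to0$. The kernels $\De(w,sz)^{-2}$ converge uniformly. The densities of $\la$ converge almost everywhere, and are dominated by $C|x_1|^{m-2}$. So the estimate passes to the limit.
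\end{proof}

For the measures $d\mu_a=L^ad\sigma$, $a<1/(2-m)$, considered in \cite{LS2}, Theorem \ref{T:nec} shows in the same way that an estimate requires $q<p$ and $(2-m)(a+\gamma r/2)<1$.

\section{Two further counter-examples}\label{S:8}

We first show that the loss of integrability can be total. Let $\varphi$ be smooth and even, with $\varphi(0)=0$ and $\varphi''>0$ away from $0$. The domain
\begin{equation}\label{E:three}
x_1^2+x_2^2+\varphi(y_1)+\varphi(y_2)<1
\end{equation}
is bounded, smooth, strictly convex and strongly pseudoconvex.

\begin{Prop}
If $\varphi(y)=y^{10}$, then $\|\Cin\|'_{p,q}=\infty$ on \eqref{E:three} for all $1\le p,q\le\infty$. If $\varphi$ vanishes to infinite order at $0$, there is a continuous $f$ with $\sup_s\|\Cin f(s\,\cdot)\|_{L^q(\sigma)}=\infty$ for every $q>0$.
\end{Prop}

\begin{proof}
Suppose $\varphi$ vanishes to order $k$ at $0$, and let $\rho$ be the left-hand side of \eqref{E:three}. The complex tangent vector $v=i(\rho_{z_2},-\rho_{z_1})$ has length $\approx1$ and real part $O(|y|^{k-1})$, where $y=(y_1,y_2)$. The Hessian of $\rho$ in the direction $v$ is therefore $O(|y|^{k-2})$. So $N\gs|y|^{1-k/2}$.

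Near the circle $y=0$, the variables $y_1,y_2$ are part of a coordinate system on $X$. For $k=10$ it follows that $N^{1/2}$ is not integrable. Since $\gamma r\ge1/2$, Theorem \ref{T:nec} gives the first assertion.

In the second case no positive power of $N$ is integrable, so $\|\Cin\|_{\infty,q}=\infty$ for every $q>0$. For fixed $s$, the map $f\mapsto\Cin f(s\,\cdot)$ has the same norm on $C(X)$ as on $L^\infty$, by dominated convergence. By the Banach-Steinhaus theorem, the $f\in C(X)$ for which the supremum is finite form a meager set. Now take $q=1,\frac12,\frac13,\dots$.
\end{proof}

We end by showing that Theorem \ref{T:main} fails without \eqref{E:D}.

\begin{Prop}
Let $k\ge2$, $p=2$ and $r=3k$. There is a bounded, strictly convex $C^k$ domain in $\C^2$ for which $N^{1/2}\in L^r(\la)$, but $\|\Cin\|'_{2,q}=\infty$ with respect to $\la$.
\end{Prop}

\begin{proof}
The domain is $|z_2|^2+\varphi(|z_1|)<1$, where $\varphi(0)=0$ and
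\[
\varphi'(s)=\exp\int_1^s\kappa(t)\,\frac{dt}t
\]
for a smooth $\kappa\ge\kappa_0=k^2+k$. Let $s_j=e^{-3j}$, $j\ge1$, and put $\kappa=\kappa_0$ outside the intervals $[e^{-2}s_j,s_j]$. Once $\kappa$ is defined on $[s_j,\infty)$, set
\[
m_j=s_j\varphi'(s_j)\le s_j^{\kappa_0},\qquad\kappa_j=m_j^{-1/k},\qquad s_j'=s_je^{-1/\kappa_j}.
\]
On the $j$-th interval choose $\kappa\le\kappa_j$, with $\kappa=\kappa_j$ on $[s_j/e,s_j']$ and $|(s\partial_s)^i\kappa|\le C_i\kappa_j^{i+1}$. Where $s_{j+1}\le|z_1|\le s_j$, the derivatives of $\varphi(|z_1|)$ of order at most $k$ are $O(\kappa_j^{k-1}m_js_j^{-k})=O(s_j)$. So the domain is $C^k$. It is strictly convex, and strongly convex away from $z_1=0$.

For small $s=|z_1|$ the eigenvalues of $S$ are comparable to $\varphi'/s$ and $\varphi''=\kappa\varphi'/s$. Hence $N\approx\sqrt\kappa$ and $\la\{|z_1|\le s\}\approx s\varphi'(s)$. Therefore
\[
\int N^{r/2}d\la\ls1+\sum_j\kappa_j^{3k/4}m_j=1+\sum_jm_j^{1/4}<\infty.
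\]

Fix a large $j$ and let $\d=m_j/\kappa_j$. We have $\varphi'(s_j')\ge\varphi'(s_j)/e$ and $\varphi'(s_j/e)\le e^{1-\kappa_j}\varphi'(s_j)$. So $\varphi(s_j')\ls\d$, and there is $s_*\in[s_j/e,s_j']$ with $s_j\varphi'(s_*)=\d$. For $w,z\in X$ with $|w_1|\le s_*$ and $|z_1|\le s_j'$, it follows that, up to a positive factor comparable to $1$,
\[
\De(w,z)=1-e^{i(\arg z_2-\arg w_2)}+O(\d).
\]
Take disjoint closed arcs $\Upsilon$ on the circle, with lengths and gaps $\approx\d$. For a large constant $C$ put
\begin{align*}
I_\Upsilon&=\{w:|w_1|\le s_*,\ \arg w_2\in\Upsilon\},\\
Z_\Upsilon&=\{z:|z_1|\le s_j',\ C\d\le\operatorname{dist}(\arg z_2,\Upsilon)\le2C\d\}.
\end{align*}
Then $\la(I_\Upsilon)\approx\d^2$, and so $|\Cin\chi_{I_\Upsilon}|\gs1$ on $Z_\Upsilon$. The sets $Z_\Upsilon$ cover $\{|z_1|\le s_j'\}$, which has measure $\approx m_j$. Lemma \ref{L:sq} gives
\[
\|\Cin\|'_{2,q}\gs m_j^{1/q}\d^{-1/2}=m_j^{1/r}\kappa_j^{1/2}=m_j^{-1/(6k)},
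\]
which tends to infinity with $j$.
\end{proof}

\end{document}
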